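\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\kpg}{\K_{par}G}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Partial homology and cohomology via idempotents]{Partial homology and cohomology via the subalgebra of idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Alves, Dokuchaev and Kochloukova which identifies the partial (co)homology of a group $G$ with coefficients in $W\otimes_{\K H}U$, where $W$ is an elementary bimodule, with the ordinary (co)homology of the subgroup $H$ with coefficients in $U$. The proof rests on two facts about the subalgebra $B$ of $\kpg$ generated by the standard idempotents: $W$ is induced from a $B$-module of rank one, and every free $\kpg$-resolution of $B$ splits over $B$. No flatness theorem, globalization or spectral sequence is needed. The argument applies over any commutative ring and extends to components with infinitely many vertices.
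\end{abstract}

\maketitle

\section{Introduction}

Partial representations of groups first appeared in work on $C^*$-algebras by Exel \cite{E} and by Quigg and Raeburn \cite{QR}. Over a field $\K$, the partial representations of a group $G$ are the modules over the partial group algebra $\kpg$. For finite $G$ this algebra was described in \cite{DEP} by means of a groupoid $\Gamma(G)$ whose vertices are subsets of $G$. For any $G$ it is a partial skew group ring over a commutative subalgebra $B$ generated by idempotents \cite{DE1}. Alvares, Alves and Redondo \cite{AAR} defined partial group cohomology by letting $B$ play the role of the trivial module, and the corresponding homology was introduced by Alves, Dokuchaev and Kochloukova \cite{ADK}.

Each connected component $\Delta$ of $\Gamma(G)$ with finitely many vertices has an \emph{elementary} $\kpg$-$\K H$-bimodule $W$, where $H\leq G$ is the stabilizer of a vertex (see Subsection~\ref{sub:W}). Dokuchaev and Zhukavets \cite[Thm.~2.3]{DZh} showed that every finite dimensional irreducible (resp.\ indecomposable) left $\kpg$-module is isomorphic to $W\otimes_{\K H}U$ for such a component and an irreducible (resp.\ indecomposable) $\K H$-module $U$. The purpose of this note is to give a simple proof of the main theorem of \cite{ADK}.

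\medskip

{\bf Theorem A} \cite{ADK} {\it Let $G$ be any group, and let $W$ be the elementary $\kpg$-$\K H$-bimodule of a connected component of $\Gamma(G)$ with finitely many vertices. Then for every left $\K H$-module $U$ and every $i\geq 0$
$$
H_i^{par}(G,W\otimes_{\K H}U)\simeq H_i(H,U)\quad\hbox{and}\quad
H^i_{par}(G,W\otimes_{\K H}U)\simeq H^i(H,U).
$$
In particular, these formulas give the partial homology and cohomology of every finite dimensional irreducible or indecomposable module $V\simeq W\otimes_{\K H}U$.}

\medskip

The proof in \cite{ADK} applies two Shapiro lemmas, and most of the work goes into their hypotheses. The module $B\otimes_{\kpg}\K\Delta$ is computed in \cite[Section~5]{ADK} by constructing a pair of mutually inverse maps, and the groupoid algebra $\K\Delta$ is proved to be flat over $\kpg$ in \cite[Section~6.2]{ADK} by analyzing the kernel of $\kpg\to\K\Delta$.

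Later Jerez \cite{J} constructed a globalization $\Lambda(M)$ of any partial representation $M$ and proved that $H_i^{par}(G,M)\simeq H_i(G,\Lambda(M))$. For cohomology he obtained a spectral sequence, which collapses when $G$ is countable. These results cover all coefficients. To reach Theorem~A through them one needs the theory of $\Lambda$, and must then identify the resulting $G$-modules and deal with the spectral sequence. There is also a homological Shapiro lemma for open subgroupoids of ample groupoids \cite[Lemma~2.19]{M}, but for infinite $G$ the vertex groups of $\Gamma(G)$ are not open in the product topology.

Our starting point is that $W\simeq\kpg\otimes_BL$ for a $B$-module $L$ of rank one over $\K$ (Lemma~\ref{induced}). Thus tensoring with $W$ over $\kpg$ is the same as tensoring with $L$ over $B$. This functor takes $B$ to $L\simeq\K$, and it keeps a free resolution of $B$ exact, because such a resolution splits over $B$. These two observations replace Sections~5 and~6.2 of \cite{ADK}. They use neither the finiteness of $\Delta$ nor the fact that $\K$ is a field, and they give the following result.

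\medskip

{\bf Theorem B} {\it Let $\K$ be a commutative ring, let $G$ be a group, and let $W$ be the $\kpg$-$\K H$-bimodule of an arbitrary connected component of $\Gamma(G)$. Then for every $\K H$-module $U$ and every $i\geq0$
$$
H_i^{par}(G,W\otimes_{\K H}U)\simeq H_i(H,U)\ \hbox{ and }\
H^i_{par}(G,\Hom_{\K H}(W,U))\simeq H^i(H,U).
$$}

\medskip

When the component has finitely many vertices the two coefficient modules are isomorphic, and Theorem~A follows. Both theorems are proved in Sections~\ref{sec:W} and~\ref{sec:proof}, from the definitions and elementary facts of Section~\ref{sec:prelim}. Section~\ref{sec:further} is not used in the proofs. There we recover the flatness theorem of \cite{ADK} and show that the cohomological half of Theorem~A fails for every component with infinitely many vertices.

Several ingredients are known. The model of $W$ which we use is the bimodule for induction from an isotropy group, due to Steinberg \cite{St} for ample groupoids and studied by Dokuchaev and Exel \cite[Section~3]{DE2} for partial crossed products. The idea of obtaining such a bimodule from a character of a commutative subalgebra appears in the work of Dokuchaev, Exel and Pinedo \cite{DEPi}. A passage from $\kpg$ to $B$ occurs also in \cite{ADK}, for the kernel of $\kpg\to\K\Delta$, in Steps~1 and~2 of the proof of flatness. Finally, Section~\ref{sec:proof} consists of the classical change of rings argument \cite[VIII.3]{CE} and the comparison of induction with coinduction \cite[Prop.~III.5.9]{Br}, versions of which are used in \cite{ADK} as well. Our contribution is the direct route to Proposition~\ref{resolution}.

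\section{Notation and preliminaries}\label{sec:prelim}

From now on $\K$ is a non-zero commutative unital ring, $G$ is a group and $R=\kpg$.

\subsection{The partial group algebra and the subalgebra $B$}

The $\K$-algebra $R$ has generators $[g]$, $g\in G$, and defining relations
\begin{equation}\label{relations}
[g][t][t^{-1}]=[gt][t^{-1}],\qquad [g^{-1}][g][t]=[g^{-1}][gt],\qquad [1]=1 .
\end{equation}
Put $e_g=[g][g^{-1}]$. The relations give, one after another, the standard rules \cite{E}
\begin{equation}\label{rules}
[g]=[g]e_{g^{-1}},\qquad [g][t]=[g][t][t^{-1}][t]=[gt]e_{t^{-1}},
\end{equation}
and $[g]e_t=[gt][t^{-1}]=e_{gt}[g]$. Hence $e_g^2=e_g$ and $e_ge_t=[g]e_{g^{-1}t}[g^{-1}]=e_te_g$. Let $B$ be the commutative subalgebra generated by the $e_g$. The next lemma is a small part of \cite[Thm.~6.9]{DE1}.

\begin{lemma}\label{projective}
We have $R=\bigoplus_{g\in G}[g]B$, and $R$ is a projective right $B$-module.
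\end{lemma}

\begin{proof}
By \eqref{rules}, $\sum_g[g]B$ is a left ideal containing $1$, so it equals $R$. The relations \eqref{relations} are homogeneous if $[g]$ is given degree $g$. Thus $R$ is $G$-graded with $[g]B$ in degree $g$, and the sum is direct. Finally, the epimorphism $B\to[g]B$, $b\mapsto[g]b$, is split by $r\mapsto[g^{-1}]r$.
\end{proof}

\subsection{Partial homology and cohomology}

As in \cite{AAR,ADK}, $B$ is a left $R$-module via $[g]\triangleright b=[g]b[g^{-1}]$ and a right $R$-module via $b\triangleleft[g]=[g^{-1}]b[g]$. For a left $R$-module $V$ one defines
$$
H_i^{par}(G,V)=\Tor_i^R(B,V)\quad\hbox{and}\quad H^i_{par}(G,V)=\Ext^i_R(B,V),
$$
using the right action in the first case and the left action in the second. Since
\begin{equation}\label{regular}
b\triangleleft e_g=e_gbe_g=be_g ,
\end{equation}
the right $R$-module $B$ restricts to the free right $B$-module of rank one.

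Reversing products and replacing each $[g]$ by $[g^{-1}]$ interchanges the first two families of relations in \eqref{relations}. So the rule $v[g]=[g^{-1}]v$ identifies left $R$-modules with right $R$-modules, and it matches the two actions on $B$. Likewise $uh=h^{-1}u$ identifies left and right modules over a group algebra. With these conventions both homology and cohomology may be computed from resolutions by right modules.

\subsection{The groupoid $\Gamma(G)$ and its elementary bimodules}\label{sub:W}

The vertices of $\Gamma(G)$ are the subsets of $G$ containing $1$. For each vertex $C$ and each $g\in C^{-1}$ there is an arrow $(C,g)$ from $C$ to $gC$, and $(gC,t)(C,g)=(C,tg)$. Fix a connected component $\Delta$ and a vertex $A$ of $\Delta$, and put
$$
H=\{h\in G\mid hA=A\},\qquad X=A^{-1}.
$$
Then $XH=X$ and $H\subseteq A$. The map $xH\mapsto xA$ is a bijection from the set of cosets $xH\subseteq X$ onto the set of vertices of $\Delta$.

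Let $W$ be the free $\K$-module on the arrows $w_x=(A,x)$, $x\in X$, and write $w_y=0$ for $y\in G\setminus X$. Define
\begin{equation}\label{action}
[g]w_x=w_{gx},\qquad w_xh=w_{xh}\qquad(x\in X,\ g\in G,\ h\in H).
\end{equation}
Both sides of the first relation in \eqref{relations} send $w_x$ to $w_{gx}$ if $t^{-1}x\in X$, and to $0$ otherwise. Both sides of the second send $w_x$ to $w_{tx}$ if $gtx\in X$, and to $0$ otherwise. The two actions commute because $XH=X$. Thus $W$ is an $R$-$\K H$-bimodule. It is free over $\K H$, with one basis element $w_x$ for each coset $xH\subseteq X$.

Suppose that $\Delta$ has finitely many vertices $g_1A,\dots,g_nA$. In the $\K H$-basis $w_{g_1},\dots,w_{g_n}$, formula \eqref{action} reads
$$
[g]w_{g_i}=\begin{cases} w_{g_j}\,(g_j^{-1}gg_i)&\hbox{if } g^{-1}\in g_iA \hbox{ and } gg_iA=g_jA,\\
0&\hbox{if } g^{-1}\notin g_iA.\end{cases}
$$
These are the monomial matrices which define the elementary bimodule $(\K H)^n$ in \cite{DZh} and \cite[Section~4]{ADK}. So in this case $W$ is the bimodule of Theorem~A.

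\section{The bimodule $W$ as an induced module}\label{sec:W}

By \eqref{action}, $e_gw_1=w_1$ if $g\in A$, and $e_gw_1=0$ otherwise. Hence $L=\K w_1$ is a $B$-submodule of $W$.

\begin{lemma}\label{induced}
The map $R\otimes_BL\to W$, $r\otimes w_1\mapsto rw_1$, is an isomorphism of left $R$-modules.
\end{lemma}

\begin{proof}
By Lemma~\ref{projective}, the elements $[x]\otimes w_1$, $x\in G$, span $R\otimes_BL$ over $\K$. If $x\notin X$, then $[x]\otimes w_1=[x]\otimes e_{x^{-1}}w_1=0$. The remaining elements are sent bijectively to the basis $\{w_x\}_{x\in X}$ of $W$.
\end{proof}

\begin{prop}\label{resolution}
If $\cP$ is a free resolution of the right $R$-module $B$, then $\cP\otimes_RW$ is a free resolution of the trivial right $\K H$-module $\K$.
\end{prop}

\begin{proof}
Each $P_i\otimes_RW$ is a direct sum of copies of $W$, so it is free over $\K H$. By Lemma~\ref{induced} there is a $\K$-isomorphism
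\begin{equation}\label{functors}
M\otimes_BL\simeq M\otimes_RW,\qquad m\otimes w_1\mapsto m\otimes w_1,
\end{equation}
natural in the right $R$-module $M$.

By Lemma~\ref{projective} and \eqref{regular}, all terms of the exact sequence
$$
\cdots\to P_1\to P_0\to B\to0
$$
are projective over $B$. Therefore $P_0\to B$ splits over $B$, its kernel is again projective over $B$, and by induction the whole sequence splits over $B$. So it remains exact after applying $-\otimes_BL$. By \eqref{functors}, $\cP\otimes_RW$ is then a resolution of $B\otimes_RW$.

By \eqref{functors} again, $B\otimes_RW\simeq B\otimes_BL\simeq\K$, with basis $1\otimes w_1$. For $h\in H$ we have $1\triangleleft[h]=e_{h^{-1}}=1\triangleleft e_{h^{-1}}$ and $h^{-1}\in A$, whence
$$
1\otimes w_1h=1\otimes[h]w_1=1\otimes e_{h^{-1}}w_1=1\otimes w_1 .
$$
Thus $H$ acts trivially on $B\otimes_RW$.
\end{proof}

\section{Proofs of Theorems A and B}\label{sec:proof}

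Let $U$ be a left $\K H$-module. Following our conventions, $\Hom_{\K H}(W,U)$ consists of the $\K$-linear maps $f$ with $f(wh)=h^{-1}f(w)$. It is a right $R$-module via $(fr)(w)=f(rw)$, and hence a left $R$-module via $([g]f)(w)=f([g^{-1}]w)$.

\begin{proof}[Proof of Theorem B]
Let $\cP$ be a free resolution of the right $R$-module $B$. Associativity of the tensor product and the tensor--Hom adjunction give isomorphisms of complexes
\begin{align*}
\cP\otimes_R(W\otimes_{\K H}U)&\simeq(\cP\otimes_RW)\otimes_{\K H}U,\\
\Hom_R(\cP,\Hom_{\K H}(W,U))&\simeq\Hom_{\K H}(\cP\otimes_RW,U).
\end{align*}
The complexes on the left compute the partial homology and cohomology groups in the statement. By Proposition~\ref{resolution}, those on the right compute $H_i(H,U)$ and $H^i(H,U)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Now $X$ is a finite disjoint union $g_1H\cup\dots\cup g_nH$. By Theorem~B it suffices to show that
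$$
\Phi:\Hom_{\K H}(W,U)\to W\otimes_{\K H}U,\qquad
\Phi(f)=\sum_{xH\subseteq X}w_x\otimes f(w_x),
$$
is an isomorphism of left $R$-modules. Each summand depends only on the coset $xH$, as $w_{xh}\otimes f(w_{xh})=w_xh\otimes h^{-1}f(w_x)$. The basis $w_{g_1},\dots,w_{g_n}$ identifies both sides with $U^n$ and $\Phi$ with the identity map, so $\Phi$ is bijective. Finally, omitting zero terms and substituting $y=gx$, we get
\[
[g]\Phi(f)=\sum_{xH\subseteq X\cap g^{-1}X}w_{gx}\otimes f(w_x)
=\sum_{yH\subseteq gX\cap X}w_y\otimes f(w_{g^{-1}y})=\Phi([g]f).\qedhere
\]
\end{proof}

\section{Flatness and infinite components}\label{sec:further}

Although flatness was not used above, it too follows from Lemma~\ref{induced}. When $\Delta$ has finitely many vertices, $[g]$ acts on the groupoid algebra $\K\Delta$ as left multiplication by the sum of all arrows of $\Delta$ of the form $(C,g)$.

\begin{cor}
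The left $R$-module $W$ is flat. If $\Delta$ has finitely many vertices, then $\K\Delta$ is a flat left $R$-module.
\end{cor}

\begin{proof}
The module $L$ is the quotient of $B$ by the relations $e_g=1$ for $g\in A$ and $1-e_g=1$ for $g\notin A$. In a commutative ring, setting an idempotent equal to $1$ is the same as inverting it. So $L$ is a localization of $B$, hence flat over $B$, and $W$ is flat by \eqref{functors}. Grouping the arrows of $\Delta$ by their sources, we see that $\K\Delta$ is the direct sum of the modules $W$ attached to the vertices of $\Delta$.
\end{proof}

Components with infinitely many vertices do occur: take $G=\langle g\rangle$ infinite cyclic and $A=\{1,g,g^2,\dots\}$. For them $\Hom_{\K H}(W,U)$ cannot be replaced by $W\otimes_{\K H}U$ in Theorem~B.

\begin{prop}
If $\Delta$ has infinitely many vertices, then
$$H^0_{par}(G,W\otimes_{\K H}\K)=0,\quad\hbox{whereas}\quad H^0(H,\K)=\K.$$
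\end{prop}

\begin{proof}
A homomorphism $\varphi:B\to W\otimes_{\K H}\K$ of left $R$-modules is determined by $v=\varphi(1)$, and $[g]v=\varphi(e_g)=e_gv$ for all $g\in G$. Write $v=\sum_{xH\subseteq X}w_x\otimes c_{xH}$ with $c_{xH}\in\K$. Given $x,y\in X$, take $g=yx^{-1}$. The coefficient of $w_y\otimes1$ is $c_{xH}$ in $[g]v$ and $c_{yH}$ in $e_gv$. So all the $c_{xH}$ are equal. Only finitely many of them are non-zero, and therefore $v=0$.
\end{proof}

\end{document}
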